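\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\fp}{\operatorname{f.p.}\!\!}

\title{Elementary approach to Wishart correlation matrices:\\
The exact one-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recher, Kieburg, Guhr and Zirnbauer used supersymmetry to write the
eigenvalue density of a real correlated Wishart matrix as a twofold
integral. We prove their formula with ordinary Gaussian integrals and a
counting argument. In the generating function, the determinant in the
denominator merely changes the variances in two columns of the data matrix.
The determinant in the numerator then averages to a rook polynomial, which
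can be written down by inspection. We also justify the prescription for the
singularities in the formula, and give an absolutely convergent version that
allows repeated covariance eigenvalues. The complex case follows from the
same argument.
\end{abstract}

\section{Introduction}

The correlated Wishart ensemble is the basic model for sample covariance
matrices in multivariate statistics \cite{Mui}. Its simplest spectral
observable is the one-point function $S_\beta(x)$, the density of a randomly
chosen eigenvalue. For complex data ($\beta=2$) this is a finite sum
\cite{ATLV}. For real data ($\beta=1$) the joint eigenvalue density contains
an integral over the orthogonal group, which classically is expanded in zonal
polynomials \cite{Mui}. Recher, Kieburg, Guhr and Zirnbauer \cite{RKGZ}
avoided this integral and obtained $S_1(x)$ as a twofold integral, a result
announced in Ref.~\cite{RKG}. They map an averaged ratio of determinants to an
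integral over $4\times4$ supermatrices, using either the supersymmetric
Ingham--Siegel distribution \cite{KGG} or the superbosonization theorem
\cite{LSZ}, and then expand in the Grassmann variables. The later treatments
of this and related exact densities that we know of also go through superspace
\cite{WWG,WKG,WWKK}.

Here we prove the same result without anticommuting variables and without
either of these tools. The idea is to treat the denominator of the ratio as a
change of measure. After one rotation, the entries of the data matrix are
still independent and centered under the new measure. The average of the
numerator therefore depends on their variances alone. The three summands in
the formula of Ref.~\cite{RKGZ} record whether none, one or two of the changes
in variance are used.

Both ingredients have a history. Our Gaussian representation of the
denominator is the commuting half of the one in Sec.~3.4 of Ref.~\cite{RKGZ}.
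Handling the commuting variables separately, through a small positive matrix,
is the method of Fyodorov \cite{Fyo}. Without a numerator and for unit
covariance it leads to a known duality of Laguerre ensembles, see
Ref.~\cite[Sec.~3.4]{For}. That a mean characteristic polynomial counts
matchings was observed by Godsil and Gutman \cite{GG}, and Forrester and
Gamburd \cite{FG} argued in this way for Wishart matrices. What we add is the
combination of the two, which evaluates the ratio.

Section~\ref{s2} fixes the notation, and Sec.~\ref{s3} contains the main
argument. In Sec.~\ref{s4} we deduce the explicit formulas for both values of
$\beta$. In Sec.~\ref{s5} we put $S_1(x)$ into the real form in which
Ref.~\cite{RKGZ} states it. Section~\ref{s6} is a summary.

\section{Setting of the problem}\label{s2}

We specify the ensemble in Sec.~\ref{s21} and relate its one-point function to
a ratio of determinants in Sec.~\ref{s22}.

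\subsection{Ensemble and notation}\label{s21}

Let $1\le p\le n$ and $\Lambda_1,\dots,\Lambda_p>0$. On $\mathbb R$
($\beta=1$) or $\mathbb C$ ($\beta=2$), the centered Gaussian density of
variance $\sigma$ is
\[
 \gamma_\sigma(u)=\Big(\frac{\beta}{2\pi\sigma}\Big)^{\beta/2}
 \ee^{-\beta|u|^2/(2\sigma)} .
\]
Let $W$ be a $p\times n$ matrix with independent entries, $W_{jm}$ having the
density $\gamma_{\Lambda_j}$. Then $S_\beta$ is the density of an eigenvalue of
$WW^\dagger$ chosen uniformly at random. Columns with a general positive
definite covariance matrix $C$ give the same $S_\beta$ if the $\Lambda_j$ are
the eigenvalues of $C$. For $\beta=1$ we take $n\ge2$, as the twofold integral
of Ref.~\cite{RKGZ} also requires. This only excludes the case of a single
squared Gaussian variable.

Angular brackets denote averages. We write $E_k$ for the $k$th elementary
symmetric polynomial in the $\Lambda_j$, with $E_0=1$ and $E_k=0$ for $k<0$.
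In $E_k^{(j)}$ the variable $\Lambda_j$ is omitted, and in $E_k^{(jj')}$ both
$\Lambda_j$ and $\Lambda_{j'}$ are omitted.

\subsection{Generating function}\label{s22}

For $z\in\mathbb C\setminus[0,\infty)$ and $y\in\mathbb C$, called $x_0$ and
$x_1$ in Ref.~\cite{RKGZ}, put
\begin{equation}\label{Z}
 Z_\beta(z,y)=\Big\langle\frac{\det(y-WW^\dagger)}{\det(z-WW^\dagger)}
 \Big\rangle,\qquad
 R_\beta(z)=\partial_yZ_\beta(z,y)\big|_{y=z}
 =\big\langle\tr(z-WW^\dagger)^{-1}\big\rangle .
\end{equation}
The denominator has modulus at least $\operatorname{dist}(z,[0,\infty))^p$, so
$Z_\beta$ is holomorphic in $z$ and polynomial in $y$. Almost surely all
eigenvalues are positive. By Stieltjes inversion,
\begin{equation}\label{inv}
 S_\beta(x)=\frac1{\pi p}\lim_{\varepsilon\to0+}
 \im R_\beta(x-\ii\varepsilon),\qquad x>0,
\end{equation}
provided the limit is locally uniform. This will be the case because $R_\beta$
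continues analytically across the positive axis.

\section{Averaging the ratio of determinants}\label{s3}

We absorb the denominator into the measure in Sec.~\ref{s31} and average the
numerator in Sec.~\ref{s32}. Throughout this section $z<0$.

\subsection{The denominator as a change of variances}\label{s31}

Let $A$ be an $n\times(2/\beta)$ matrix, independent of $W$, whose entries are
independent with density $\gamma_1$. Thus $A$ has two real columns or one
complex column. We have
\begin{equation}\label{gauss}
 \frac{z^p}{\det(z-WW^\dagger)}=\frac1{\det(1-W^\dagger W/z)}
 =\Big\langle\exp\Big(\frac\beta{2z}\tr WAA^\dagger W^\dagger\Big)
 \Big\rangle_A ,
\end{equation}
since the Gaussian integral over each column gives the power $-\beta/2$ of the
second determinant. Insert this into Eq.~\eqref{Z}. The exponential is at most
$1$, so we may average over $W$ first.

For fixed $A$, write $AA^\dagger=O\diag(r_1,\dots,r_n)O^\dagger$ with $O$
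orthogonal or unitary. The $r_m$ with $m\le2/\beta$ are the eigenvalues of
$A^\dagger A$, and the others vanish. The substitution $W\mapsto WO^\dagger$
preserves both $WW^\dagger$ and the law of $W$. It turns the exponential into
the product $\prod_{j,m}\exp(\beta r_m|W_{jm}|^2/(2z))$. Each factor changes
one variance:
\begin{equation}\label{tilt}
 \ee^{\beta r|u|^2/(2z)}\,\gamma_{\Lambda_j}(u)
 =(1-\Lambda_jr/z)^{-\beta/2}\,\gamma_{\Lambda_j+h_j(r)}(u),\qquad
 h_j(r)=\frac{\Lambda_j^2\,r}{z-\Lambda_jr},
\end{equation}
because $\Lambda_j+h_j(r)=(1/\Lambda_j-r/z)^{-1}>0$. Consequently
\begin{equation}\label{ZV}
 Z_\beta(z,y)=z^{-p}\Big\langle\prod_{j,m}(1-\Lambda_jr_m/z)^{-\beta/2}\,
 \big\langle\det(y-VV^\dagger)\big\rangle_V\Big\rangle_A .
\end{equation}
Given $A$, the entries $V_{jm}$ of the $p\times n$ matrix $V$ are independent
and centered, with variances $\Lambda_j+h_j(r_m)$.

\subsection{The numerator as a rook polynomial}\label{s32}

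The expansion in principal minors and the Cauchy--Binet formula give
\[
 \det(y-VV^\dagger)=\sum_{k=0}^p(-1)^ky^{p-k}\sum_{|I|=|J|=k}|\det V_{IJ}|^2 ,
\]
where $V_{IJ}$ is the submatrix with rows $I$ and columns $J$. Expand
$|\det V_{IJ}|^2$ as a sum over pairs of permutations. If the two permutations
differ, some entry occurs exactly once and the term has mean zero. Hence
\begin{equation}\label{rook}
 \big\langle\det(y-VV^\dagger)\big\rangle_V=\sum_{k=0}^p(-1)^ky^{p-k}N_k,
 \qquad
 N_k=\sum_{\mathcal P}\prod_{(j,m)\in\mathcal P}\big(\Lambda_j+h_j(r_m)\big).
\end{equation}
Here $\mathcal P$ runs over the placements of $k$ rooks on a $p\times n$
board, no two in the same row or column.

Now multiply out the product. Since $h_j(0)=0$, only rooks in the first
$2/\beta$ columns can contribute a factor $h$. Fix the positions of the $q$
rooks that do. The other $k-q$ rooks contribute the $\Lambda_j$ of their rows,
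and summing over these rows gives $E_{k-q}$ with the $q$ occupied rows
omitted. Their columns can be assigned in $(n-q)!/(n-k)!$ ways. The cases
$q=0,1,2$ add up to
\begin{equation}\label{count}
\begin{split}
 (n-k)!\,N_k=n!\,E_k&+(n-1)!\sum_jE_{k-1}^{(j)}\big(h_j(r_1)+h_j(r_2)\big)\\
 &+(n-2)!\sum_{j\ne j'}E_{k-2}^{(jj')}\,h_j(r_1)h_{j'}(r_2).
\end{split}
\end{equation}
The last sum is over ordered pairs, and for $\beta=2$ the terms containing
$r_2$ are absent. Equations \eqref{ZV}--\eqref{count} express $Z_\beta$ as an
average over the one or two eigenvalues of $A^\dagger A$.

\section{Formulas for the one-point function}\label{s4}

It remains to insert the law of these eigenvalues. We recover the known
complex result in Sec.~\ref{s41}. Section~\ref{s42}, which does not depend on
it, treats the real case.

\subsection{Complex case}\label{s41}

Assume that the $\Lambda_j$ are distinct. Let $P(r)=\prod_j(1-\Lambda_jr/z)$
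and $D_j=\prod_{j'\ne j}(1-\Lambda_{j'}/\Lambda_j)$. Decomposing
$P(s)/((s-r)P(r))$ into partial fractions in $r$ gives
\begin{equation}\label{pf}
 \frac{P(s)}{P(r)}=1+(s-r)\sum_{k=1}^ps^{k-1}B_k(r),\qquad
 B_k(r)=(-z)^{-k}\sum_j\frac{\Lambda_jE_{k-1}^{(j)}}{D_j(1-\Lambda_jr/z)} .
\end{equation}
Set $B_0=1$ and $B_{p+1}=0$. Compare the coefficients of $s^k$ in this
identity, first as it stands and then after applying
$\frac{rs}{s-r}(\partial_r+\partial_s)$. For $0\le k\le p$ this yields
\[
 \frac{E_k}{(-z)^kP(r)}=B_k-rB_{k+1},\qquad
 \frac{\sum_jE_{k-1}^{(j)}h_j(r)}{(-z)^kP(r)}=rB_k'+krB_{k+1}.
\]
The variable $r_1=A^\dagger A$ has the density $r^{n-1}\ee^{-r}/(n-1)!$.
Therefore Eqs.~\eqref{ZV}--\eqref{count} become
\[
 Z_2=\sum_{k=0}^p\frac{(y/z)^{p-k}}{(n-k)!}\int_0^\infty
 \big[(r^nB_k)'-(n-k)r^nB_{k+1}\big]\ee^{-r}dr
 =\sum_{k=0}^p(y/z)^{p-k}(T_k-T_{k+1}).
\]
In the last step we integrated by parts and put
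$T_k=\int_0^\infty r^n\ee^{-r}B_k\,dr/(n-k)!$ for $k\le p$, and $T_{p+1}=0$.
As $T_0=1$, we find $zR_2=p-T_1-\dots-T_p$, that is,
\[
 R_2(z)=\frac pz+\sum_{j,k=1}^p
 \frac{(-1)^{k-1}E_{k-1}^{(j)}}{(n-k)!\,z^kD_j}
 \int_0^\infty\frac{\Lambda_jr^n\ee^{-r}}{z-\Lambda_jr}\,dr .
\]
By analyticity this holds for all $z\notin[0,\infty)$. The integral continues
across the positive axis, and at $z=x-\ii0$ its imaginary part is
$\pi(x/\Lambda_j)^n\ee^{-x/\Lambda_j}$. Thus
\begin{equation}\label{S2}
 S_2(x)=\frac1p\sum_{j=1}^p\frac{\ee^{-x/\Lambda_j}}{\Lambda_j^nD_j}
 \sum_{k=1}^p\frac{(-1)^{k-1}x^{n-k}}{(n-k)!}E_{k-1}^{(j)},\qquad x>0 .
\end{equation}
This is the result of Ref.~\cite{ATLV} in the form given in Sec.~4.1 of
Ref.~\cite{RKGZ}.

\subsection{Real case}\label{s42}

Now $G=A^TA$ is a $2\times2$ Wishart matrix with unit covariance. Its
eigenvalues $a,b>0$, taken in random order, have the classical density
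\cite{Mui}
\begin{equation}\label{law}
 \frac{|a-b|\,(ab)^{(n-3)/2}\,\ee^{-(a+b)/2}}{8\,(n-2)!}.
\end{equation}
Indeed, resolving the second column of $A$ along the first shows that
$G_{11}$, $G_{12}/\sqrt{G_{11}}$ and $\det G/G_{11}$ are independent, with laws
$\chi^2_n$, $N(0,1)$ and $\chi^2_{n-1}$. So $G$ has the density
$(\det G)^{(n-3)/2}\ee^{-\tr G/2}/(4\pi(n-2)!)$. Polar coordinates in the plane
of $((G_{11}-G_{22})/2,G_{12})$ give the volume element $\pi(b-a)\,da\,db$ on
$a<b$, and Eq.~\eqref{law} follows.

Inserting this density into Eqs.~\eqref{ZV}--\eqref{count} gives the generating
function:
\begin{equation}\label{Z1}
 \boxed{\;Z_1(z,y)=\frac1{8z^p}\int_0^\infty\!\!\int_0^\infty da\,db\,
 |a-b|\,w(a)w(b)\sum_{k=0}^p\frac{(-1)^ky^{p-k}}{(n-k)!}M_k(a,b)\;}
\end{equation}
where
\begin{align}
 w(r)&=r^{(n-3)/2}\,\ee^{-r/2}\prod_{j=1}^p(1-\Lambda_jr/z)^{-1/2},\label{w}\\
 M_k(a,b)&=n(n-1)E_k+(n-1)\sum_jE_{k-1}^{(j)}\big(h_j(a)+h_j(b)\big)
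 +\sum_{j\ne j'}E_{k-2}^{(jj')}h_j(a)h_{j'}(b).\label{M}
\end{align}
So far $z<0$. For complex arguments we take principal branches. As long as the
direction of $r/z$ stays away from that of the positive axis, the functions
$(1-\Lambda_jr/z)^{-1/2}$ and $h_j(r)$ are holomorphic and uniformly bounded.
Both sides of Eq.~\eqref{Z1} are therefore holomorphic in $z$, and the formula
holds for all $z\notin[0,\infty)$, all $y\in\mathbb C$ and all positive
$\Lambda_j$. It is exactly Eq.~(56) of Ref.~\cite{RKGZ}. The root
$\sqrt{(z-\Lambda_ja)(z-\Lambda_jb)}$ used there, which equals $z-\Lambda_ja$
at $a=b$, is our $z(1-\Lambda_ja/z)^{1/2}(1-\Lambda_jb/z)^{1/2}$.

Differentiating in $y$ and using the symmetry in $a$ and $b$, we get
\begin{equation}\label{R1}
 R_1(z)=\frac14\int_0^\infty\! db\int_0^b\! da\,(b-a)\,w(a)w(b)F(a,b),\qquad
 F=\sum_{k=0}^{p-1}\frac{(-1)^k(p-k)}{(n-k)!\,z^{k+1}}M_k .
\end{equation}
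Let $\im z<0$, and substitute $a=\tau b$ with $0<\tau<1$. In the sector
$0\le\arg b\le\pi/4$ the new integrand is holomorphic in $b\ne0$ and bounded by
a constant times $\tau^{(n-3)/2}|b|^{n-1}\ee^{-\operatorname{Re}b/2}$. By
Cauchy's theorem we may move $b$ to the ray $\Gamma=\ee^{\ii\pi/4}[0,\infty)$.
The resulting integral is holomorphic in $z\notin\Gamma$, so it continues $R_1$
from below across the positive axis. Equation~\eqref{inv} now gives
\begin{equation}\label{ray}
 S_1(x)=\frac1{4\pi p}\im\int_\Gamma db\int_0^b da\,(b-a)\,w(a)w(b)F(a,b)
 \Big|_{z=x},\qquad x>0 .
\end{equation}
This twofold integral converges absolutely, whether or not the $\Lambda_j$ are
distinct.

\section{Real form of $S_1(x)$}\label{s5}

In Ref.~\cite{RKGZ} the integrations run along the real axis, where the
integrand has singularities of order $3/2$. We obtain that form by turning
$\Gamma$ back. As in that reference, we now take the $\Lambda_j$ distinct. Put
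$z=x>0$. The points $x/\Lambda_j$, listed as $t_1<\dots<t_p$, divide
$(0,\infty)$ into open intervals $U_0,\dots,U_p$ from left to right. Functions
on these intervals are understood as limits from the upper half-plane.

We use Hadamard's finite part. To form it, remove a length $\varepsilon$ at each
endpoint $t_j$ of the range of integration, expand the integral in powers of
$\varepsilon^{1/2}$, and keep the constant term. For analytic $g$, for example,
\[
 \fp\int_0^c\frac{g(r)}{r^{3/2}}\,dr
 =-\frac{2g(c)}{c^{1/2}}+2\int_0^c\frac{g'(r)}{r^{1/2}}\,dr .
\]
This is the partial integration rule of Ref.~\cite[Sec.~5]{RKGZ}, written for
one side of a singularity placed at the origin.

Let $f$ be holomorphic in the upper half-plane, continuous up to each $U_l$,
and $O(|r|^{-1/2})$ at $0$. Suppose that near each $t_j$ it is a meromorphic
function of $\zeta=(r-t_j)^{1/2}$ whose Laurent series has no term
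$\zeta^{-2}$. Then for $b\in U_{l'}$ and a path through the upper half-plane,
\begin{equation}\label{tel}
 \int_0^bf(r)\,dr=\sum_{l\le l'}\fp\int_{U_l\cap(0,b)}f(r)\,dr .
\end{equation}
To see this, note that the primitive $\int_0^rf$ contains no logarithm at
$t_j$, so it is again a Laurent series in $\zeta$. If $c_j$ is its constant
term, the summands on the right are $c_1$, $c_2-c_1$, \dots,
$\int_0^bf-c_{l'}$, and they telescope. If $f$ also decays exponentially in the
sector $0\le\arg r\le\pi/4$, we may let $b\to\infty$, and the left side becomes
$\int_\Gamma f$.

We apply Eq.~\eqref{tel} to both integrations in Eq.~\eqref{ray}. By
Eq.~\eqref{M}, $w(a)w(b)F(a,b)$ is a linear combination of products $u(a)v(b)$
with $u,v\in\{w,wh_1,\dots,wh_p\}$. At each $t_j$ the series of $u$ and $v$ are
odd in $\zeta$, with poles of orders $\mu,\nu\in\{1,3\}$. The condition
$j\ne j'$, which came from the rooks, ensures that $\mu+\nu\le4$.

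Equation~\eqref{tel} applies to the inner integral
$\Phi(b)=\int_0^b(b-a)u(a)\,da$, since its integrand is odd in $\zeta$. As
$\Phi''=u$, near $t_j$ the function $\Phi$ is an affine function of $b$ plus an
odd series starting at $\zeta^{4-\mu}$. Hence $v\Phi$ is an odd series plus an
even series starting at $\zeta^{4-\mu-\nu}$, and it has no term $\zeta^{-2}$.
It is also bounded at $0$ and decays exponentially in the sector, where
$\Phi=O(|b|)$ at infinity. So Eq.~\eqref{tel} applies to the outer integral as
well, and the twofold integral in Eq.~\eqref{ray} equals
\[
 \sum_{l\le l'}\fp\int_{U_{l'}}db\;\fp\int_{U_l\cap(0,b)}da\,
 (b-a)\,w(a)w(b)F(a,b).
\]
On $U_l$ we have $w=\ii^l|w|$, while $F$ is real. The term $(l,l')$ is
therefore $\ii^{l+l'}$ times a real number, and only odd $l+l'$ contribute to
the imaginary part. In these terms $l\ne l'$, so the integral is a finite sum
of products of single integrals and the order of integration is immaterial.
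Restoring the symmetry in $a$ and $b$, we conclude that for all $x>0$
\begin{equation}\label{S1}
 \boxed{\;S_1(x)=\frac1{8\pi p}\sum_{\substack{0\le l,l'\le p\\ l+l'\text{ odd}}}
 (-1)^{(l+l'-1)/2}\,\fp\int_{U_l}\!da\;\fp\int_{U_{l'}}\!db\;
 |a-b|\,|w(a)w(b)|\,F(a,b)\;}
\end{equation}
with $w$ and $F$ evaluated at $z=x$. This is the final formula of
Ref.~\cite[Sec.~5]{RKGZ}, with its coefficient functions written out. The three
summands there are those of Eq.~\eqref{M}, where by symmetry $h_j(a)+h_j(b)$
may be replaced by $2h_j(a)$.

As an illustration of the sign and the constant, take $p=1$, $n=3$ and
$\Lambda_1=1$. Then $F=1/x$, and with $a=x-\xi$, $b=x+\eta$ we find
\[
 S_1(x)=\frac{\ee^{-x}}{4\pi}\int_0^xd\xi\int_0^\infty d\eta\,
 \frac{\xi+\eta}{\sqrt{\xi\eta}}\,\ee^{(\xi-\eta)/2}
 =\sqrt{\frac x{2\pi}}\,\ee^{-x/2},
\]
which is the $\chi^2_3$ density.

\section{Summary}\label{s6}

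We have proved the twofold integrals of Recher, Kieburg, Guhr and Zirnbauer for
the generating function, Eq.~\eqref{Z1}, and for the one-point function,
Eq.~\eqref{S1}, in their full range of parameters. The same argument gave the
complex result \eqref{S2} and the absolutely convergent form \eqref{ray}. We
did not need, and have not rederived, the intermediate supermatrix
representations of Ref.~\cite{RKGZ} or the eigenvalue form that is set aside in
its Sec.~4.2.1.

The passage to superspace and the Grassmann expansion are replaced by the
scalar identity \eqref{tilt} and the count \eqref{count}. These two steps also
explain the shape of the answer. There are two integrations because an inverse
determinant takes two real Gaussian vectors. There are three summands because
at most two rooks can stand in the two columns that these vectors modify.

\begin{thebibliography}{99}

\bibitem{Mui} R.J.~Muirhead.
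\emph{Aspects of Multivariate Statistical Theory}. Wiley, New York, 1982.

\bibitem{ATLV} G.~Alfano, A.~Tulino, A.~Lozano, and S.~Verd\'u.
In \emph{Proc. 8th IEEE Int. Symp. on Spread Spectrum Techniques and
Applications}, p.~515, 2004.

\bibitem{RKGZ} C.~Recher, M.~Kieburg, T.~Guhr, and M.R.~Zirnbauer.
Supersymmetry approach to Wishart correlation matrices: Exact results.
\emph{J. Stat. Phys.}, 148:981, 2012. Section and equation numbers refer to
arXiv:1012.1234.

\bibitem{RKG} C.~Recher, M.~Kieburg, and T.~Guhr.
\emph{Phys. Rev. Lett.}, 105:244101, 2010. arXiv:1006.0812.

\bibitem{KGG} M.~Kieburg, J.~Gr\"onqvist, and T.~Guhr.
\emph{J. Phys. A}, 42:275205, 2009.

\bibitem{LSZ} P.~Littelmann, H.-J.~Sommers, and M.R.~Zirnbauer.
\emph{Commun. Math. Phys.}, 283:343, 2008.

\bibitem{WWG} D.~Waltner, T.~Wirtz, and T.~Guhr.
Eigenvalue density of the doubly correlated Wishart model: Exact results.
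arXiv:1412.3092.

\bibitem{WKG} T.~Wirtz, M.~Kieburg, and T.~Guhr.
Asymptotic coincidence of the statistics for degenerate and non-degenerate
correlated real Wishart ensembles. arXiv:1504.03177.

\bibitem{WWKK} T.~Wirtz, D.~Waltner, M.~Kieburg, and S.~Kumar.
The correlated Jacobi and the correlated Cauchy--Lorentz ensembles.
arXiv:1505.00675.

\bibitem{Fyo} Y.V.~Fyodorov. \emph{Nucl. Phys. B}, 621:643, 2002.

\bibitem{For} P.J.~Forrester. Dualities in random matrix theory.
arXiv:2501.07144.

\bibitem{GG} C.D.~Godsil and I.~Gutman. On the matching polynomial of a graph.
In \emph{Algebraic Methods in Graph Theory}, Vol.~I, p.~241. North-Holland,
Amsterdam, 1981.

\bibitem{FG} P.J.~Forrester and A.~Gamburd.
Counting formulas associated with some random matrix averages.
\emph{J. Combin. Theory Ser. A}, 113:934, 2006. arXiv:math/0503002.

\end{thebibliography}
\end{document}
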